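\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\del}{\partial}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\sm}{\setminus}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\cf}{\widehat{\mathit{CF}}}
\newcommand{\cfl}{\widehat{\mathit{CFL}}}
\newcommand{\hfl}{\widehat{\mathit{HFL}}}
\newcommand{\hfk}{\widehat{\mathit{HFK}}}
\newcommand{\HF}{\mathit{HF}}

\title{A note on torsion in link Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $l$-component link in $S^3$ has $2^{l-1}$ hat versions of link Floer homology over $\Z$, all of which can be computed from grid diagrams. We show that, for every $l\geq1$, every finitely generated graded abelian group is a direct summand of all $2^{l-1}$ versions for a single link. In particular, the knot Floer homology of knots in $S^3$ contains torsion of every order. We also show that the invariant $\tau$ depends on the characteristic of the coefficient field, and we determine all the ways in which it can do so. It follows that the Heegaard Floer homology of an integer homology sphere can have torsion, and that correction terms depend on the field.
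\end{abstract}

\maketitle

\section{Introduction}

Ozsv\'ath and Szab\'o \cite{OSknot} and Rasmussen \cite{Ras} defined the knot Floer homology of a knot in $S^3$ as a bi-graded abelian group. Its multi-graded extension to links \cite{OSlink} was at first available only over $\F_2$, and a lift to $\Z$ was then found using grid diagrams \cite{MOST}. Sarkar \cite{Sar} showed that an $l$-component link $L$ has $2^{l-1}$ integral hat versions $\hfl(L,\Z,\mf{o})$, indexed by classes of orientation systems $\mf{o}$, and that these are exactly the theories computed by the sign assignments on a grid diagram. Eftekhary \cite{Eft} has since compared holomorphic and combinatorial signs for the minus version. Abouzaid and Manolescu \cite{AM} have singled out a preferred integral theory and proved that it is natural.

These results say how to define and compute the integral groups. They leave open which groups occur, and how much is lost by working over $\F_2$. The example of torsion in \cite{Sar} is a copy of $\Z/2$ for the two-component unlink, and it disappears when the orientation system is changed. Jabuka and Mark \cite{JM} found torsion in $\HF^+$ of a surface times a circle. For knots in $S^3$, the existence of torsion has been an open problem, see \cite[Chapter 17]{OSS}. We know of no earlier example for a knot in $S^3$, or for an integer homology sphere.

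Our first result is that every group occurs as a summand. \emph{Given $l\geq1$ and a finitely generated graded abelian group $\mc{A}$, there is an $l$-component link $L\subset S^3$ such that $\mc{A}$ is a direct summand of each of the $2^{l-1}$ groups $\hfl(L,\Z,\mf{o})$} (Theorem \ref{thm:groups}). The summand lies in the top Alexander grading, and its grading is the absolute Maslov grading. The case $l=1$ gives knots with torsion of any prescribed order.

Torsion makes it possible for the numerical invariants of the theory to depend on the coefficients. Write $\tau_p$ for the invariant $\tau$ of \cite{OStau,Ras} over a field of characteristic $p$, where $p$ is zero or a prime. Rasmussen's $s$-invariant is known to depend on the characteristic \cite{LS,LZ}, but as far as we know no two of the $\tau_p$ had been distinguished. Our second result describes their joint values completely. \emph{An integer valued function $f$ of the characteristic has the form $f(p)=\tau_p(K)$ for some knot $K$ if and only if $f(p)=f(0)$ for all but finitely many $p$} (Theorem \ref{thm:tau}). In particular, the $\tau_p$ are linearly independent. Surgery then gives integer homology spheres with arbitrary torsion in $\HF^+$, and rational homology spheres whose correction terms depend on the field (Theorem \ref{thm:closed}).

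Both results come from one observation. A generator can cross two polygons of a Heegaard diagram one after the other when they are disjoint, but not when they share an initial corner. Thus polygons glued along the edges of a graph produce the cochain complex of the independence complex of that graph. Most of the work lies in placing such a configuration in a diagram for a link in $S^3$, and in locating the generator of $\wh{\HF}(S^3)$ there. For this we borrow several known devices: diagrams adapted to a Seifert surface \cite{OScontact,Juh2}, dual systems of arcs as in \cite{Zar}, the local picture of the contact class \cite{HKM}, and finger moves along a binding \cite{BVV}. Independence complexes have appeared before in extreme Khovanov homology \cite{GMS}, by a different mechanism.

We compute only a summand of the homology, and that summand is the same for all $\mf{o}$. So we do not address the question in \cite{Sar} of finding two links that are distinguished only by the multi-graded groups for the other orientation systems. We assume familiarity with \cite{OSknot} and \cite{Sar}; the facts we use are recalled in the next section.

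\section{Floer homology}

We follow the notation of \cite{Sar}.

\subsection{} Let $\mc{H}=(\Sigma,\al,\be,X,O)$ be a Heegaard diagram for an $l$-component link $L\subset S^3$, with one marking $X_j$ and one marking $O_j$ for each component. A \emph{domain} $D\in\mc{D}(x,y)$ from a generator $x$ to a generator $y$ is a $2$-chain with $\del(\del D|_\al)=y-x$. Let $n_X(D)$ and $n_O(D)$ be the sums of its coefficients at the $X$ and at the $O$ markings. It is \emph{empty} if it has coefficient zero at every marking. The diagram is \emph{admissible} if $\mc{D}(x,x)$ contains no non-zero, non-negative empty domain. The gradings satisfy
\[
M(x)-M(y)=\mu(D)-2n_O(D),\qquad A_j(x)-A_j(y)=n_{X_j}(D)-n_{O_j}(D),
\]
and we write $A=\sum_jA_j$. The absolute Maslov grading $M$ does not depend on the $X$ markings.

\subsection{}\label{para:sarkar} An orientation system $\mf{o}$ assigns to each domain $D$ with $\mu(D)=1$ a signed count $c(D)$ of holomorphic disks, which vanishes unless $D$ is non-negative. For admissible $\mc{H}$, the differential of $\cfl_{\mc{H}}(L,\Z,\mf{o})$ counts the empty domains with these weights. By \cite[Theorem 2.4]{Sar}, the resulting $2^{l-1}$ homology groups $\hfl(L,\Z,\mf{o})$ do not depend on $\mc{H}$. By \cite[Theorem 3.10]{Sar}, the homology of a grid complex with any sign assignment is one of these groups, tensored with a free graded group that has a summand $\Z$ in multi-grading zero. For $l=1$ there is a single group, $\hfk(L,\Z)$.

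\subsection{}\label{para:polygon} A \emph{polygon} is an oriented disk whose sides are labelled alternately $\al$ and $\be$. A corner is \emph{initial} if an $\al$ side starts there in the boundary orientation, and \emph{terminal} otherwise. Suppose that $D\in\mc{D}(x,y)$ is an embedded polygon with convex corners, that $y$ is obtained from $x$ by replacing the initial corners with the terminal ones, and that the other coordinates lie outside $D$. Then $\mu(D)=1$ and $c(D)=\pm1$ \cite[Lemma 9.11]{Ras}. If $n_O(D)=0$ and $D$ is not a sum of two non-zero non-negative domains, then its moduli space cannot break, so this count holds for every generic path of almost complex structures.

\subsection{}\label{para:tau} Let $K$ be a knot and $\F$ a field of characteristic $p$. Counting all index one domains with $n_O=0$ gives a complex $\cf$ over $\F$, with homology $\F$ in Maslov grading zero. The generators with $A\leq m$ span a subcomplex $\mc{F}_m$, and $\tau_p(K)$ is the least $m$ for which $H_*(\mc{F}_m)\to H_*(\cf)$ is non-zero. Equivalently, $\tau_p(K)\geq m$ if and only if $H_*(\cf)\to H_*(\cf/\mc{F}_{m-1})$ is non-zero. The invariant $\tau_p$ is additive under connected sum, changes sign under mirroring, and equals $1$ on the right-handed trefoil. These properties follow as in \cite{OStau} from the K\"unneth and duality theorems of \cite{OSknot}, which hold over $\Z$.

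\subsection{}\label{para:cancel} We also use sutured diagrams $(S,\al,\be)$, where $S$ has boundary \cite{Juh1}. Such a diagram represents the sutured manifold obtained from $S\times[-1,1]$ by attaching $2$-handles along the $\al$ circles on one side and the $\be$ circles on the other. Suppose that a circle $\be_1$ meets the union of the $\al$ circles in a single point, lying on $\al_1$. We can slide the other $\be$ circles over $\be_1$ until they miss $\al_1$, and then destabilize. This \emph{cancels} the pair $(\al_1,\be_1)$ without changing the sutured manifold or the intersections among the remaining circles. The same holds with $\al$ and $\be$ exchanged.

\vspace{12pt}

We regard a simplex of a finite simplicial complex as a set of vertices, and we include the empty simplex. The following standard observation is the reason that we never have to compute a sign.

\begin{lem}\label{lem:signs}
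Let $C$ be freely generated by the simplices of a simplicial complex $\Delta$. Let $\del I=\sum_v\epsilon(I,v)\,(I\cup v)$, where the sum is over the vertices $v\notin I$ with $I\cup v\in\Delta$, and $\epsilon(I,v)=\pm1$. If $\del^2=0$, then after changing the signs of some generators, $C$ is the reduced simplicial cochain complex of $\Delta$.
\end{lem}

\begin{proof}
The equation $\del^2=0$ says that $\epsilon(I,u)\epsilon(I\cup u,v)=-\epsilon(I,v)\epsilon(I\cup v,u)$ whenever $I\cup\{u,v\}\in\Delta$. The usual signs $\epsilon_0$ satisfy the same equation. Build a simplex $I$ from $\emptyset$ one vertex at a time, and multiply the values of $\epsilon\epsilon_0$ along the way. The product is unchanged when two consecutive vertices are swapped, so it depends only on $I$. Multiplying each generator by this sign turns $\epsilon$ into $\epsilon_0$.
\end{proof}

\section{Polygon diagrams}\label{sec:diagrams}

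Fix $l\geq1$, a non-empty finite flag complex $\Delta$ that is not a cone, and a maximal simplex $\sigma\in\Delta$. (Flag means that every set of pairwise adjacent vertices is a simplex.) In this section we construct a Heegaard diagram from these data.

\subsection{} Let $G$ be the graph on the vertices of $\Delta$ that has two edges between each pair of vertices that are \emph{not} adjacent in $\Delta$. The simplices of $\Delta$ are the independent sets of $G$, and $G$ has no isolated vertex because $\Delta$ is not a cone. Let $E$ be the set of edges of $G$, and let $E_\sigma$ be the set of edges that meet $\sigma$. Each $e\in E_\sigma$ has exactly one endpoint $v(e)$ in $\sigma$. The number $N=|E_\sigma|$ is even.

Order $E$ so that the edges of $E_\sigma$ come last. For an edge $e$ at a vertex $v$, let $\rho_v(e)$ be the next edge at $v$, taken cyclically. Then $\rho(e)=\rho_{v(e)}(e)$ is a permutation of $E_\sigma$. As $\sigma$ is maximal, each vertex outside $\sigma$ lies on an edge of $E_\sigma$. Hence
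\begin{equation}\label{eq:order}
\rho_u(e)>e\quad\text{whenever $e\notin E_\sigma$ and $u$ is an endpoint of $e$.}
\end{equation}

\subsection{} Take the following polygons. In each list, corners and sides alternate in the order given by the boundary orientation.
\begin{itemize}
\item For each vertex $v$, a polygon $P_v$ with two sides for each edge at $v$:
\[
\ldots,\ p_e,\ \al_e,\ q_{v,e},\ \be_{\rho_v(e)},\ p_{\rho_v(e)},\ \ldots
\]
For $e\in E_\sigma$ we abbreviate $q_{v(e),e}$ to $q_e$.
\item For each $e\in E_\sigma$, a rectangle $Q_e$: $\ r_e,\ \al_e,\ q_e,\ \be_{\rho(e)},\ s_e,\ \al'_e,\ c'_e,\ \be'_e$.
\item For each $e\in E_\sigma$, a bigon $B_e$: $\ c_e,\ \al'_e,\ c'_e,\ \be'_e$.
\end{itemize}
The corners named $p$, $r$, $s$, $c$ are initial, and those named $q$, $c'$ are terminal. Each of $p_e$, $q_e$ and $c'_e$ occurs in two polygons. Join the two polygons at that corner, as opposite quadrants of a small oriented disk in which two arcs cross. The two corners have the same type, so an $\al$ side continues as an $\al$ side and a $\be$ side as a $\be$ side. The sides with a given name now form an embedded arc.

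Thicken the union of the polygons to an oriented surface, and extend each arc slightly to a properly embedded arc. Attach a band to the surface at the two ends of each arc, and close the arc up along the band. All bands here and below are attached compatibly with the orientation. We obtain disjoint $\al$ circles $\al_e,\al'_e$ and disjoint $\be$ circles $\be_e,\be'_e$. Their intersection points are exactly the corners of the polygons. Every complementary region other than a polygon meets the boundary of the surface.

\subsection{} At $c_e$, the two quadrants adjacent to $B_e$ lie in regions that meet the boundary. Take a new disk $W$, and connect it to each of these two regions by a band; call these the \emph{$W$-bands}. Let $k_e$ be the loop that starts at the center of $W$, runs along one of the two bands, passes through $c_e$, and returns along the other. It meets the circles only at $c_e$. Write $E_\sigma=\{e_1,\ldots,e_N\}$, and attach the $W$-bands to $W$ in the cyclic order $e_1,e_2,e_1,e_2,e_3,e_4,e_3,e_4,\ldots$. Then a thin neighborhood $T$ of $\bigcup_ek_e$ has connected boundary $\gamma=\del T$. Choose a point $*\in\gamma\cap W$, and a short arc $\eta\subset W$ that leads from $*$, outside $T$, to a boundary point $X'_1$ of the surface.

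Finally, attach further bands, away from the circles and from $X'_1$, so that the surface becomes connected and has $l$ boundary components. Call the result $S$.

\begin{lem}\label{lem:product}
The sutured diagram $(S,\al,\be)$ represents a product $R\times[-1,1]$, where $R$ is connected and has $l$ boundary components.
\end{lem}

\begin{proof}
Remove the bigons $B_e$ by an isotopy. Now $\be'_e$ meets the $\al$ circles only at $r_e$, and $\al'_e$ meets the $\be$ circles only at $s_e$. By Paragraph \ref{para:cancel}, we can cancel the pairs $(\al_e,\be'_e)$ and $(\al'_e,\be_{\rho(e)})$ for all $e\in E_\sigma$. This leaves the circles $\al_e$ and $\be_e$ with $e\notin E_\sigma$. By \eqref{eq:order}, such an $\al_e$ meets $\be_e$ once, and otherwise meets only circles $\be_{e'}$ with $e'>e$. So the remaining pairs cancel in decreasing order of $e$. Destabilization preserves connectedness and the boundary.
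\end{proof}

\subsection{}\label{para:close} Let $h$ be the genus of $R$. Let $L'$ be a connected sum of $h$ right-handed trefoils and $l-1$ positive Hopf links. This link is fibered, with fiber diffeomorphic to $R$. Identify the product in Lemma \ref{lem:product} with the complement of a fiber, preserving orientations. Then $S$ and $R$ become surfaces in $S^3$ with common boundary $L'$, and $\Sigma=S\cup R$ is a Heegaard surface. Indeed, let $S_\al$ be the surface obtained by cutting $S$ along the $\al$ circles and capping off. Compressing one side of $\Sigma$ along the $\al$ circles leaves a product region between $R$ and $S_\al$. The other side is described in the same way by $S_\be$.

Give $\del R$ either its boundary orientation or the opposite one; the choice will be made in Lemma \ref{lem:alexander}. Choose two points $O_j$ and $X'_j$ on the $j$-th component, with $X'_1$ as above. Let $I^\al_j$ be the arc from $O_j$ to $X'_j$, and let $I^\be_j$ be the complementary arc. Build $R$ from collars of the arcs $I^\be_j$ by attaching $1$-handles. Let $a_1,\ldots,a_n$ be the cocores, and let $b_1,\ldots,b_n$ be the cores, extended through the collars. Then:
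\begin{itemize}
\item the $a_i$ end on $\bigcup I^\al_j$, and cut $R$ into $l$ disks, each containing one $I^\be_j$;
\item the $b_i$ end on $\bigcup I^\be_j$, and cut $R$ into $l$ disks, each containing one $I^\al_j$;
\item $a_i$ meets $b_i$ in a single point $z_i$, and is disjoint from the other $b$ arcs.
\end{itemize}

The product region carries the arcs $a_i$ to arcs $\bar a_i\subset S_\al$ with the same endpoints. Each band of $T$ is cut once by an $\al'$ circle. Thus in $S_\al$, the remains of $T$ and the caps of the $\al'$ circles form a disk, which $\eta$ joins to the boundary. We may therefore isotope the arcs $\bar a_i$, fixing their endpoints, off this disk, off $\eta$, and off all the other caps. They then lie in $S$ and miss the $\al$ circles and $T\cup\eta$. Set $\wh\al_i=a_i\cup\bar a_i$. Construct $\wh\be_i=b_i\cup\bar b_i$ in the same way, using $S_\be$. After adding these to the $\al$ and $\be$ circles, we have a Heegaard diagram for $L'$, with markings $X'_j$ and $O_j$.

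We adjust the arcs $\bar a_i$ once more. Each side of $\bar a_i$ faces a component of $S_\al\sm\bigcup\bar a_i$. This component is a disk with some $O_j$ on its boundary, and it stays connected when the caps and $T\cup\eta$ are removed. From each side of each $\bar a_i$, push a finger into a small neighborhood of the corresponding $O_j$. Use disjoint paths that avoid the caps and $T\cup\eta$. This achieves the following.
\begin{equation}\label{eq:sides}
\parbox{0.85\textwidth}{Each $\wh\al_i$ has a region containing an $O$ marking on its left along some segment, and on its right along another.}
\end{equation}

\subsection{} The curve $\gamma$ meets the circles only near the points $c_e$. It passes each $c_e$ twice, once through $B_e$ and once through the opposite quadrant. With the boundary orientation, at each of these $2N$ \emph{passages} it crosses first $\al'_e$ and then $\be'_e$. Number the passages along $\gamma$, starting from $*$. At every passage, push the $\be$ strand forward along $\gamma$, across the $\al$ strands of all later passages. This creates $2N$ nested \emph{$\gamma$-fingers}, which we stop in $W$ just before $*$. Call the new intersection points \emph{finger points}. Let $X_1$ be a point of $\gamma\cap W$ inside the tips of all the $\gamma$-fingers.

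The isotopy extends $B_e$ by a long tongue. The result $\wt B_e$ is still an embedded bigon, because the tongue crosses only the $\al$ strands of later passages. It covers $X_1$ once, and it contains no corner of a polygon other than its own two. The polygons $P_v$ and $Q_e$ are unaffected and contain no markings.

Let $\mc{H}'$ be the resulting diagram for $L'$. Let $\mc{H}$ be the same diagram with $X'_1$ replaced by $X_1$, and put $X_j=X'_j$ for $j>1$. The part of $\gamma$ from $*$ to $X_1$ misses all the $\be$ circles, and the part from $X_1$ to $*$ misses all the $\al$ circles. So $X_1$ and $X'_1$ lie in the same component of the complement of either family. Therefore $\mc{H}$ is a Heegaard diagram for an $l$-component link in $S^3$, which we call $L$. The two diagrams have the same generators, domains, orientation systems and Maslov grading. Let $A$ and $A'$ be their total Alexander gradings.

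\begin{lem}\label{lem:alexander}
For one of the two orientations of $\del R$ in Paragraph \ref{para:close}, we have, up to additive constants,
\[
A'(x)=|x\cap R|,\qquad A(x)=|x\cap R|+|x\cap T|.
\]
\end{lem}

\begin{proof}
Let $D\in\mc{D}(x,y)$. The arcs $I^\al_j$ miss the $\be$ circles and contain all intersections of $\del R$ with the $\al$ circles. Thus $n_{X'}(D)-n_O(D)$ is the intersection number of $\del D|_\al$ with $\del R$. This is $\pm(|x\cap R|-|y\cap R|)$, where the sign depends only on the orientation of $\del R$. Choose the orientation that makes the sign positive.

Likewise, the part of $\gamma$ from $*$ to $X_1$ misses the $\be$ circles and contains all intersections of $\gamma$ with the $\al$ circles. Thus
\[
n_{X_1}(D)-n_{X'_1}(D)=\pm(|x\cap T|-|y\cap T|).
\]
The sign does not depend on $D$, and evaluating on $\wt B_e$ shows that it is positive.
\end{proof}

We fix this orientation. Let $\mc{G}'$ be the set of generators that contain all the points $z_i$; these are the generators on which $A'$ is largest. The only $\al$ circles that meet $T$ are the $N$ circles $\al'_e$, so $|x\cap T|\leq N$. Equality holds for
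\[
x_0=\{p_e\}_{e\in E}\cup\{c_e\}_{e\in E_\sigma}\cup\{z_1,\ldots,z_n\}.
\]
Hence $g=A(x_0)$ is the largest value of $A$, and every generator with $A=g$ lies in $\mc{G}'$.

\begin{lem}\label{lem:confine}
Let $x,y\in\mc{G}'$, and let $D\in\mc{D}(x,y)$ be non-negative with $n_O(D)=0$. Then $D$ is supported in the interior of $S$, and $\del D$ involves none of the circles $\wh\al_i$, $\wh\be_i$.
\end{lem}

\begin{proof}
Both generators have the coordinate $z_i$ on $\wh\al_i$ and on $\wh\be_i$. So $\del D$ has constant multiplicity along each of these circles. Along $\wh\al_i$, this multiplicity is the coefficient of $D$ on the left minus the coefficient on the right. By \eqref{eq:sides} it is both non-positive and non-negative, so it is zero. Hence $D$ is constant on each component of $R\sm\bigcup b_i$. Each component has an $O$ marking on its boundary, so $D$ vanishes on $R$, and therefore near $\del S$. The multiplicity along $\wh\be_i$ vanishes because that circle passes through $R$.
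\end{proof}

A \emph{state} is a pair $(I,t)$, consisting of a simplex $I\in\Delta$ and a function $t\colon E_\sigma\to\{0,1,2\}$, such that $t_e=2$ only if $v(e)\in I$. For a state, set
\[
D(I,t)=\sum_{v\in I}P_v+\sum_{t_e\geq1}\wt B_e-\sum_{t_e=2}Q_e.
\]

\begin{lem}\label{lem:states}
The domains that start at $x_0$, are supported in the interior of $S$, and have no boundary on the circles $\wh\al_i$, $\wh\be_i$ are exactly the $2$-chains $D(I,t)$. They end at distinct generators $x(I,t)$.
\end{lem}

\begin{proof}
Let $D\in\mc{D}(x_0,y)$ be such a domain. We may erase the circles $\wh\al_i$ and $\wh\be_i$.

We first show that $y$ contains no finger point. Let $\xi$ be a point of $\gamma$ in a $W$-band. Cut the $\gamma$-fingers that pass $\xi$ by a short transversal to $\gamma$ at $\xi$. Let $f(\xi)$ be the number of coordinates of $y$ on the parts that are cut off, that is, the parts containing the tips. Since $x_0$ has no coordinates there, the intersection number of $\del D|_\be$ with the transversal is $\pm f(\xi)$. The sign is determined by the direction of $\gamma$. The function $f$ is constant on each of the $2N$ arcs of $\gamma$ between consecutive passages. It vanishes on the arc containing $*$: before $*$ there are no intersection points left on the fingers, and after $*$ there are no fingers.

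The cocore of a $W$-band meets the circles only in $\gamma$-fingers, and $D$ vanishes at both of its ends. So its intersection number with $\del D|_\be$ is zero. The curve $\gamma$ crosses this cocore twice, in opposite directions, so $f$ takes the same value at the two crossings. Now the $2N$ arcs of $\gamma$ correspond to the $2N$ gaps between consecutive $W$-bands around $W$, and the arcs of two neighboring gaps run along a common band. Going around $W$, we conclude that $f$ is identically zero. A finger point of $y$ would contribute to $f$ just before its passage, so there is none.

We can therefore undo the finger moves along $\gamma$, and $D$ becomes a domain in the original diagram on $S$ that vanishes near $\del S$. Such a domain is a combination of the polygons. Hence
\[
D=\sum_v\nu_vP_v+\sum_{e\in E_\sigma}\bigl(\theta_e\wt B_e-\lambda_eQ_e\bigr)
\]
for some integers $\nu_v,\theta_e,\lambda_e$. For any $2$-chain of this form, the coefficients of $x_0+\del(\del D|_\al)$ at the corners are as follows.
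\[
\begin{array}{c|c|c|c|c|c}
p_e\ (e=uv) & q_{u,e}\ (u\notin\sigma) & q_e & r_e,\ s_e & c'_e & c_e\\ \hline
1-\nu_u-\nu_v & \nu_u & \nu_{v(e)}-\lambda_e & \lambda_e & \theta_e-\lambda_e & 1-\theta_e
\end{array}
\]
They add up to $1$ on every circle, so they describe a generator if and only if they are all non-negative. As $G$ has no isolated vertex, this happens exactly when $\nu$ is the indicator function of an independent set $I$, and
\[
0\leq\lambda_e\leq\theta_e\leq1,\qquad \lambda_e\leq\nu_{v(e)}.
\]
With $t_e=\theta_e+\lambda_e$, these conditions say that $(I,t)$ is a state and $D=D(I,t)$. The table also shows that the generator determines $\nu$, $\theta$ and $\lambda$.
\end{proof}

Lemmas \ref{lem:confine} and \ref{lem:states} show that the only non-negative domain in $\mc{D}(x_0,x_0)$ with $n_O=0$ is zero. So both $\mc{H}$ and $\mc{H}'$ are admissible. Let $\mc{Z}\subset\mc{G}'$ be the set of generators $x(I,t)$. Since $\wt B_e$ covers $X_1$ once,
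\begin{equation}\label{eq:A}
A(x(I,t))=g-\bigl|\{e\mid t_e\neq0\}\bigr|.
\end{equation}

\begin{lem}\label{lem:differential}
For every orientation system, $\mc{Z}$ spans a direct summand $C$ of the complex $\cfl_{\mc{H}'}(L',\Z,\mf{o})$. The boundary of $x(I,t)$ in $C$ is the sum, with coefficients $\pm1$, of the generators obtained by one of the following moves:
\begin{enumerate}
\item adding a vertex to $I$, if the result is a simplex;
\item changing one $t_e$ from $0$ to $1$;
\item changing one $t_e$ from $2$ to $1$.
\end{enumerate}
The generators $x(I,0)$ span a direct summand of $\cfl_{\mc{H}}(L,\Z,\mf{o})$, whose differential consists of the moves of the first kind, with the same signs.
\end{lem}

\begin{proof}
Let $D$ be a non-negative domain, empty in $\mc{H}'$ or in $\mc{H}$, between $x(I,t)$ and a generator $y$, in either direction. In the case of $\mc{H}$, assume that $t=0$. Then $y$ has maximal $A'$ or maximal $A$, so $y\in\mc{G}'$. By Lemma \ref{lem:confine}, we can apply Lemma \ref{lem:states} to $D(I,t)\pm D$. We get $y=x(I',t')$ and $\pm D=D(I',t')-D(I,t)$. In the case of $\mc{H}$, equation \eqref{eq:A} forces $t'=0$. This gives the two direct summands.

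The three moves are given by the domains $P_v$, $\wt B_e$ and $Q_e$. These are embedded polygons, and the coordinates that do not move lie outside them. So they have Maslov index one. Any two states are related by a sequence of moves and their inverses. By additivity, the Maslov index of $D(I',t')-D(I,t)$ is the sum of its coefficients, when it is written as a combination of polygons. Each polygon contains a point that lies in no other, so this domain is non-negative only if all those coefficients are. Therefore the non-negative domains of index one are exactly the moves, and none of them is a sum of two non-zero non-negative domains. Each has $c(D)=\pm1$ by Paragraph \ref{para:polygon}. All of them are empty in $\mc{H}'$, and the $P_v$ are empty in $\mc{H}$.
\end{proof}

\section{Torsion and coefficient fields}

We keep the notation of Section \ref{sec:diagrams}. For $J\subseteq E_\sigma$, let $C_J$ be spanned by the generators $x(I,t)$ with $t_e=0$ for all $e\notin J$. No move returns $t_e$ to $0$, so $C_J$ is a quotient complex of $C$. Let $\sigma_J=\{v(e)\mid e\in J\}$, and let $\Delta_J$ be the link of $\sigma_J$ in $\Delta$. Thus $\Delta_\emptyset=\Delta$, and $\sigma\sm\sigma_J$ is a maximal simplex of $\Delta_J$. The cochain dual to a maximal simplex is a cocycle; we denote it with a star.

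\begin{thm}\label{thm:homology}
The homology of $C$ is $\Z$. It is generated by a cycle $\zeta$ in the Maslov grading of $x(\sigma,0)$. For every $J$, and with coefficients in $\Z$ or in any field, there is an isomorphism $H_*(C_J)\cong\wt H^*(\Delta_J)$ that takes the image of $\zeta$ to $\pm[(\sigma\sm\sigma_J)^*]$.
\end{thm}

\begin{proof}
Let $C_J^+\subseteq C_J$ be the subcomplex spanned by the generators with $I\supseteq\sigma_J$. Let $\pi$ be the projection of $C_J^+$ onto its quotient complex spanned by the generators with $t=0$. By Lemmas \ref{lem:signs} and \ref{lem:differential}, this quotient is the reduced cochain complex of $\Delta_J$. We claim that $C_J/C_J^+$ and $\ker\pi$ are acyclic. The moves never shrink $I$, so after filtering by $|I|$ it suffices to treat one simplex $I$ at a time.

For $C_J/C_J^+$, choose $e\in J$ with $v(e)\notin I$. Then $t_e\in\{0,1\}$, and the move $0\to1$ at $e$ exhibits the complex as the mapping cone of an isomorphism.

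For $\ker\pi$, filter further by the first edge $e$ with $t_e\neq0$. This is a filtration because no move returns a value to $0$. On the graded piece belonging to $e$ we have $t_e\in\{1,2\}$, and both values are allowed since $v(e)\in I$. The move $2\to1$ at $e$ again exhibits the piece as the mapping cone of an isomorphism.

Thus the inclusion $C_J^+\to C_J$ and the projection $\pi$ are quasi-isomorphisms, with any coefficients. For $J=E_\sigma$ we have $C_J=C$ and $\sigma_J=\sigma$, and the target of $\pi$ is generated by $x(\sigma,0)$ alone. So $H_*(C)=\Z$, generated by a homogeneous cycle
\[
\zeta=x(\sigma,0)+\sum_{t\neq0}\zeta_t\,x(\sigma,t),\qquad\zeta_t\in\Z.
\]
For general $J$, the image of $\zeta$ in $C_J$ lies in $C_J^+$, and $\pi$ takes it to $x(\sigma,0)$.
\end{proof}

By the K\"unneth formula \cite{OSlink}, the top Alexander grading of $\hfl(L',\F_2)$ is one-dimensional. The top generator of the right-handed trefoil has Maslov grading zero. So this line lies in a Maslov grading $m_l$ that depends only on $l$, and $m_1=0$.

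\begin{thm}\label{thm:summand}
For every orientation system $\mf{o}$, the group $\hfl(L,\Z,\mf{o})$ vanishes in total Alexander gradings above $g$. It has a direct summand, supported in a single Alexander multi-grading with $A=g$, which is $\wt H^k(\Delta;\Z)$ in Maslov grading $m_l+\dim\sigma-k$ for every $k$.
\end{thm}

\begin{proof}
No generator has $A>g$. By Lemmas \ref{lem:signs} and \ref{lem:differential}, the generators $x(I,0)$ span a direct summand of $\cfl_{\mc{H}}(L,\Z,\mf{o})$ that is isomorphic to the reduced cochain complex of $\Delta$. They are joined by empty domains, so they have the same Alexander multi-grading, and
\[
M(x(I,0))=M(x(\sigma,0))+\dim\sigma-\dim I.
\]
The cycle $\zeta$ is non-zero in $\hfl(L',\F_2)$, and no generator has a larger value of $A'$. So it spans the top Alexander grading of that group, and $M(x(\sigma,0))=m_l$.
\end{proof}

\begin{thm}\label{thm:groups}
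Let $l\geq1$, and let $\mc{A}=\bigoplus_j\mc{A}_j$ be a finitely generated graded abelian group. There is an $l$-component link $L\subset S^3$ such that, for each of the $2^{l-1}$ classes of orientation systems, $\mc{A}$ is a Maslov graded direct summand of $\hfl(L,\Z,\mf{o})$ in its top total Alexander grading. The group $\mc{A}$ is also a summand of the homology of every grid complex for $L$, with every sign assignment. For $l=1$, the summand lies in the Alexander grading equal to the genus of the knot.
\end{thm}

\begin{proof}
We may assume that $\mc{A}\neq0$. Choose $d\geq1$ so that $m_l+d-j\geq2$ whenever $\mc{A}_j\neq0$. Take a wedge of spheres and Moore spaces whose reduced cohomology in degree $m_l+d-j$ is $\mc{A}_j$ for all $j$. Triangulate it, and attach a $d$-simplex at one vertex. The barycentric subdivision $\Delta$ of the result is flag, is not contractible, and has a maximal simplex $\sigma$ of dimension $d$. Apply Theorem \ref{thm:summand}. The statement about grid complexes follows from Paragraph \ref{para:sarkar}. The last statement holds because the top non-zero Alexander grading of $\hfk$ is the genus \cite{OSgenus}.
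\end{proof}

From now on $l=1$, and we write $K$ and $K'$ for $L$ and $L'$.

\begin{thm}\label{thm:criterion}
Let $\F$ be a field of characteristic $p$. Then $\tau_p(K)\leq g$, with equality if and only if $[\sigma^*]\neq0$ in $\wt H^*(\Delta;\F)$. If, for some $v\in\sigma$, the class $[(\sigma\sm v)^*]$ is non-zero in the reduced cohomology over $\F$ of the link of $v$, then $\tau_p(K)\geq g-1$.
\end{thm}

\begin{proof}
We work over $\F$. The diagrams $\mc{H}$ and $\mc{H}'$ define the same complex $\cf$, with two different filtrations. Let $C'$ be the quotient complex of $\cf$ spanned by $\mc{G}'$. It is the part of the knot Floer complex of $K'$ on which $A'$ is largest, and it has $C$ as a direct summand. In particular $H_*(C')\neq0$. As $K'$ is a sum of $h$ right-handed trefoils, it follows that $H_*(C')$ is the group $\hfk(K',\F)$ in Alexander grading $h$, which is one-dimensional. So it is spanned by $\zeta$. Since $\tau_p(K')=h$, the map $H_*(\cf)\to H_*(C')$ is non-zero. Hence some generator $\omega$ of $H_*(\cf)$ maps to $[\zeta]$.

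Now let $\mc{F}_m$ be the filtration defined by $K$. We have $\mc{F}_g=\cf$, so $\tau_p(K)\leq g$. The projection to $\cf/\mc{F}_{g-1}$ factors through $C'$. Its target has $C_\emptyset$ as a direct summand, by Lemma \ref{lem:differential}, and $\zeta$ projects into this summand. By Theorem \ref{thm:homology}, the image of $\omega$ is $\pm[\sigma^*]$. So $\tau_p(K)=g$ if and only if this class is non-zero.

For the last statement, choose an edge $e$ at $v$. By \eqref{eq:A}, the chain map $\cf\to C'\to C\to C_{\{e\}}$ vanishes on $\mc{F}_{g-2}$. By Theorem \ref{thm:homology}, it takes $\omega$ to $\pm[(\sigma\sm v)^*]$. If this class is non-zero, then $\omega$ does not come from $\mc{F}_{g-2}$.
\end{proof}

\begin{thm}\label{thm:tau}
Let $f$ be an integer valued function on the set consisting of $0$ and the primes. There is a knot $K\subset S^3$ with $\tau_p(K)=f(p)$ for all $p$ if and only if $f(p)=f(0)$ for all but finitely many $p$.
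\end{thm}

\begin{proof}
For a fixed knot, $\tau_p$ is determined by the ranks, in characteristic $p$, of finitely many integer matrices. For all but finitely many $p$, these agree with the ranks over $\Q$. So the condition is necessary.

Fix a prime $p$. Attach two disks to a circle, the first by a map of degree $1$ and the second by a map of degree $p$. Let $\Delta$ be a flag triangulation of this space, with a triangle $\sigma$ in the interior of the first disk. Over any field $\F$, the cellular cochain complex gives
\[
H^2(\Delta;\F)=\F^2/\langle(1,p)\rangle,\qquad [\sigma^*]=\pm[(1,0)]=\mp p\,[(0,1)].
\]
The class $[(0,1)]$ is a generator. So $\Delta$ is not a cone, and $[\sigma^*]$ vanishes exactly when $\F$ has characteristic $p$. The link of a vertex $v\in\sigma$ is a circle, and $(\sigma\sm v)^*$ generates its first cohomology over every field. By Theorem \ref{thm:criterion}, the resulting knot $K_p$ satisfies
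\begin{equation}\label{eq:Kp}
\tau_p(K_p)=g-1,\qquad \tau_{p'}(K_p)=g\quad\text{for all }p'\neq p,\text{ including }p'=0.
\end{equation}
The connected sum of the mirror of $K_p$ with $g$ right-handed trefoils therefore has $\tau_p=1$, and $\tau_{p'}=0$ for all $p'\neq p$. The trefoil realizes the constant function $1$. Connected sums of these knots and their mirrors realize every function that satisfies the condition.
\end{proof}

Surgery carries both phenomena over to closed three-manifolds.

\begin{thm}\label{thm:closed}
Every finitely generated abelian group is a subgroup of $\HF^+(Y;\Z)$ for some integer homology sphere $Y$. For every prime $p$, there is a rational homology sphere with a $\mathrm{Spin}^c$ structure whose correction term over $\F_p$ differs from its correction term over $\Q$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:groups}, there is a knot $K$ of genus $g$ whose knot Floer homology in Alexander grading $g$ contains the given group. Summing with trefoils does not change the top group, so we may assume that $g\geq2$. By \cite[Corollary 4.5]{OSknot}, the top group is then isomorphic to the summand $H=\HF^+(S^3_0(K),g-1)$ of $\HF^+(S^3_0(K))$. There is a $U$-equivariant exact sequence \cite[Theorem 9.1]{OSapp}
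\[
\HF^+(S^3)\longrightarrow\HF^+(S^3_0(K))\longrightarrow\HF^+(S^3_1(K)).
\]
The map $U$ is surjective on $\HF^+(S^3)$. It is nilpotent on $H$, since $H$ is finitely generated. So the first map has no component in $H$, and $H$ injects into $\HF^+(S^3_1(K))$.

For the second statement, take the knot $K_p$ from \eqref{eq:Kp}. Let $C^\infty$ be the full knot complex of $\mc{H}$ over a field $\F$, generated by the triples $[x,i,j]$ with $j-i=A(x)$. By the large surgery formula \cite[Section 4]{OSknot}, for large $m$ the subcomplex
\[
C^\infty\{i\leq0,\ j\leq g-1\}\subset C^\infty\{i\leq0\}
\]
computes $\HF^-$ of $S^3_m(K_p)$ in the $\mathrm{Spin}^c$ structure labelled $g-1$, up to a grading shift that does not depend on $\F$. The larger complex has homology $\F[U]$. Since $A\leq g$ on all generators, the quotient is $C^\infty\{i=0,\ j=g\}=\cf/\mc{F}_{g-1}$, and the quotient map factors through $\cf$. The map $\F[U]\to H_*(\cf)$ is onto. So the generator of $\F[U]$ comes from the subcomplex if and only if $\tau(K_p)<g$ over $\F$, while its multiple by $U$ always does. The inclusion becomes a quasi-isomorphism after inverting $U$. Hence, by \eqref{eq:Kp}, the largest grading of a class in the subcomplex that is not $U$-torsion is larger by two over $\F_p$ than over $\Q$. The correction terms therefore differ by two.
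\end{proof}

We end with two examples. First, let $\Delta$ be a flag triangulation of the projective plane, and let $\sigma$ be any triangle. The class $[\sigma^*]$ generates $H^2(\Delta;\Z)=\Z/2$, and every vertex link is a circle. The resulting knot has a summand $\Z/2$ in $\hfk$, in Maslov grading zero and in Alexander grading equal to its genus $g$. It satisfies $\tau_2=g$, and $\tau_p=g-1$ in every other characteristic. So for this knot, $\tau$ over $\F_2$ attains the genus and $\tau$ over $\Q$ does not.

Second, replace the projective plane by a disk attached to a circle with degree $m\geq2$, and take $\sigma$ in the interior of the disk. The summand becomes $\Z/m$. Now $\tau_p=g$ if $p$ is a prime dividing $m$, and $\tau_p=g-1$ otherwise.

\end{document}
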